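\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\pf{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Total Variation Central Limit Theorems for Supercritical Branching Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Central limit theorems for supercritical branching Markov processes describe functionals of the population with fixed test functions. We find the asymptotic law of the whole particle configuration in total variation, for a class of not necessarily symmetric motions with spatially dependent branching. It is the law of a Poisson process whose intensity is built from finitely many martingale limits and an independent Gaussian field. In every finite dimension, the approximation holds after an arbitrarily short further run of the dynamics. For diffusions on a compact $d$-dimensional manifold, it holds without this run if and only if $d\le2$, or $d=3$ and no particle has more than two children. As a consequence, a binary branching diffusion on such a manifold is contiguous to an independent sample if and only if $d\le 3$ and every nonprincipal eigenvalue has real part less than half the growth rate.
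\end{abstract}

\medskip
\noindent{\bf AMS Subject Classifications (2020)}: Primary 60F05, 60J80; Secondary 60G55, 60G30

\medskip
\noindent{\bf Keywords and Phrases}: Branching Markov process, central limit theorem, total variation, Cox process, contiguity, critical dimension.

\section{Introduction}

The fluctuations of supercritical branching processes with several types were first described by Kesten and Stigum \cite{KS}, and in continuous time by Athreya \cite{Ath}. They depend on the position of the eigenvalues of the mean semigroup relative to half the growth rate. The same picture was found for branching diffusions in bounded domains by Asmussen and Hering \cite{AH}, and for branching Ornstein--Uhlenbeck processes by Adamczak and Mi{\l}o\'s \cite{AM}. Ren, Song and Zhang established it for general symmetric motions in \cite{RSZ2} and for nonsymmetric motions in \cite{RSZ}. Later work covers non-local branching and functional convergence \cite{DH,Yang}, weaker hypotheses on the mean semigroup \cite{CZ}, and Crump--Mode--Jagers processes \cite{IKM,KKM}.

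These results give weak limits of sums such as $\langle f,X_t\rangle$, where $X_t$ is the population at time $t$ and $f$ is fixed. They do not determine the asymptotic law of $X_t$ itself. In particular, they leave a basic question open: can an observer who sees the positions of all the particles tell them from an independent sample?

In this paper we approximate the law of $X_t$ in total variation, so that all statistics of the population are treated at once. One explicit Cox process serves for all three regimes of \cite{RSZ}, including complex eigenvalues and Jordan blocks. We also find a second phase transition, which depends on the dimension and on the possible family sizes. It does not appear in the limit theorems for linear functionals.

We know of no earlier result of this kind on a continuous state space. For finitely many types on a regular tree, Mossel and Peres \cite{MP} proved that the type counts forget the root, in total variation, below the Kesten--Stigum threshold. Han and Niles-Weed \cite{HN} proved that an unordered collection of independent, differently distributed observations is, under suitable conditions, contiguous to an i.i.d.\ sample. This corresponds to one step of motion without branching, and their bound on the effect of changing one observation is an analogue of our Lemma \ref{l:smooth}.

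Our proofs use Lindeberg's replacement method in the convolution algebra of signed measures, a setting that goes back to Le Cam \cite{LC}; see also Roos \cite{Roos}. The Cox form is suggested by the classical relation between binary branching and superprocesses \cite{EO}. There are two new ingredients. The first is a smoothing estimate that holds in every finite dimension, although relatives can be arbitrarily close to each other. The second is a colouring argument that makes the population conditionally Poisson.

Throughout, $\|\cdot\|$ denotes the total variation norm of a signed measure, or the norm of an operator on $L^2$. Two probability measures are thus at distance at most $2$. We write $\cL(\cdot)$ for a law, and $O_\P$, $o_\P$ for orders in probability. The positive constants $c,C$ may change from line to line.

\subsection{Spatial process}

Let $E$ be a locally compact separable metric space and $m$ a Borel probability measure on $E$ with full support. Let $\xi=\{\xi_t,\mathbf P_x\}$ be a Hunt process on $E$, possibly with finite lifetime. Functions are set to zero at the cemetery point.

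\begin{assumption}\label{a1}
$\xi$ has transition densities $p(t,x,y)$ with respect to $m$ that are continuous and strictly positive in $(x,y)$. There are $\kappa\ge0$ and $c_0>0$ such that, for $0<t\le1$ and $x,y\in E$,
$$
p(t,x,y)\le c_0^{-1}t^{-\kappa},\qquad c_0\le\int_Ep(t,z,y)\,m(dz)\le1 .
$$
\end{assumption}

The last two inequalities hold if $m$ is an invariant or quasi-stationary distribution. Assumption \ref{a1} implies the assumptions made on $\xi$ in \cite{RSZ}. For converse statements only, we use the following condition, which says that $\kappa$ is the true exponent.
\begin{description}
\item[(C1)] $\kappa>0$, and there is $d>0$ such that $c\ell^d\le m(B(x,\ell))\le C\ell^d$ for $\ell\le1$, and $p(t,x,y)\ge ct^{-\kappa}$ whenever $t\le1$ and ${\rm dist}(x,y)\le t^{\kappa/d}$.
\end{description}

\begin{example}\label{e:man}{\rm
Let $\xi$ have generator $\frac12\Delta+b\cdot\nabla$ on a compact connected Riemannian manifold of dimension $d$, where $b$ is a smooth vector field. Let $m$ be its invariant distribution. By the standard heat kernel bounds, Assumption \ref{a1} and (C1) hold with $\kappa=d/2$.}
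\end{example}

\begin{example}{\rm
The isotropic stable process of index $a$ on the $d$-dimensional torus satisfies Assumption \ref{a1} and (C1) with $\kappa=d/a$. An irreducible chain on a finite set satisfies Assumption \ref{a1} with $\kappa=0$. Brownian motion killed on leaving a bounded smooth domain of $\mathbb R^d$ satisfies it with $\kappa=(d+1)/2$, when $m$ is the quasi-stationary distribution.}
\end{example}

\subsection{Branching Markov processes}

Particles move independently according to $\xi$. A particle at $x$ branches at rate $\beta(x)$, and is then replaced by $n$ particles at $x$ with probability $p_n(x)$. Let $\cO=\{n\ge2:m(\beta p_n>0)>0\}$ be the set of possible family sizes.

\begin{assumption}\label{a2}
$\beta$ is bounded, $\sup_x\sum_nn^{2+\eta}p_n(x)<\infty$ for some $\eta\in(0,1]$, and $2\in\cO$.
\end{assumption}

The population $X_t$ takes values in the space $\mathcal N$ of finite point measures on $E$. Its transition kernel is $Q_t$, and its law when $X_0=\mu$ is $\P_\mu$. We write $|\mu|$ for the number of points of $\mu$. Put
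$$
\alpha=\beta\sum_n(n-1)p_n,\qquad A=\beta\sum_nn(n-1)p_n,\qquad K=\|\alpha\|_\infty+\|\beta\|_\infty .
$$
The mean semigroup is
$$
T_tf(x)=\E_{\delta_x}\langle f,X_t\rangle=\mathbf E_x\big[e^{\int_0^t\alpha(\xi_v)dv}f(\xi_t)\big].
$$

\subsection{Preliminaries}

By \cite[Section 1.3]{RSZ}, $T_t$ is a strongly continuous semigroup of compact operators on $L^2(m)$. Its generator has a simple real eigenvalue $\lambda$, denoted $-\lambda_1$ there, which exceeds the real part of every other eigenvalue. The right and left eigenfunctions $\phi$ and $\psi$ are strictly positive.

\begin{assumption}\label{a3}
$\lambda>0$.
\end{assumption}

Both eigenfunctions are bounded, because $p(1,\cdot,\cdot)$ is. Moreover
$$
e^{\lambda}\psi(y)\ge e^{-K}\int\psi(x)p(1,x,y)\,m(dx)\ge e^{-K}\varepsilon\big(c_0-c_0^{-1}m(\psi<\varepsilon)\big),
$$
so $\psi$ is bounded below. We normalize so that $\pi:=\psi m$ is a probability measure and $\pi(\phi)=1$. From now on $L^p=L^p(\pi)$, and a function $h$ is identified with the measure $h\pi$.

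Write $T_t(x,dy)=q_t(x,y)\pi(dy)$. Then $q_t\le Ct^{-\kappa}$ for $t\le1$. For a finite measure $\nu$, put $T_t^*\nu=\int q_t(x,\cdot)\nu(dx)$. On $L^2$ this is the adjoint of $T_t$, and $T_t^*1=e^{\lambda t}$. Consequently
\begin{equation}\label{basic}
\|T_t^*h\|_\infty\le e^{\lambda t}\|h\|_\infty,\qquad T_t1\le Ce^{\lambda t},\qquad
\sup_x\|q_t(x,\cdot)\|_2^2+\|T_t^*\|_{2\to\infty}^2\le Ct^{-\kappa},
\end{equation}
the last for $t\le1$.

Let $P_+$, $P_0$ and $P_-$ be the spectral projections of the generator of $T^*$ for the parts of the spectrum with real part $>\lambda/2$, $=\lambda/2$ and $<\lambda/2$. They are real and commute with $T_t^*$. The ranges of $P_+$ and $P_0$ are finite-dimensional subspaces of $L^\infty$, on which $T_t^*$ is defined for all real $t$. Put $R_t=e^{-\lambda t/2}T_t^*$. By the Jordan form and \cite[Lemma 2.1]{RSZ}, there is $\gamma\in(0,\lambda/2)$ such that, for $t\ge0$,
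\begin{equation}\label{spec}
\begin{gathered}
\|R_tP_-\|+\|R_{-t}P_+\|\le Ce^{-\gamma t},\qquad \|R_{\pm t}P_0\|\le C(1+t)^C,\\
\|e^{-\lambda t}T_t^*h-\pi(\phi h)\|_2\le Ce^{-\gamma t}\|h\|_2 .
\end{gathered}
\end{equation}
For a finite measure $\nu$, set $P_+\nu=T^*_{-1}P_+T_1^*\nu$. Then
$$
H_t=T_{-t}^*P_+X_t,\qquad W_t=\pi(\phi H_t)=e^{-\lambda t}\langle\phi,X_t\rangle
$$
are martingales. They converge to limits $H$ and $W$, and $\{W>0\}$ is the survival event (Lemma \ref{l:mom}). The coordinates of $H$ are the martingale limits $H^{(k)}_\infty$ of \cite{RSZ}. It is shown there that $e^{-\lambda t}|X_t|\to W$ in probability.

Let $B$ be a cylindrical Wiener process on $L^2$, independent of $X$, with $\E\,\pi(fB_t)^2=t\,\pi(Af^2)$. If the operators $M_v$ commute with $T^*$, and $0<\delta\le1$, then
\begin{equation}\label{noise}
\E\Big\|\int T_\delta^*M_v\,dB_v\Big\|_\infty^2\le C\delta^{-2\kappa}\int\|M_v\|^2dv .
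\end{equation}
To see this, write $T_\delta^*M_v=T^*_{\delta/2}M_vT^*_{\delta/2}$. By \eqref{basic}, both the $L^2\to L^\infty$ norm and the Hilbert--Schmidt norm of $T^*_{\delta/2}$ are at most $C\delta^{-\kappa/2}$.

\subsection{Main results}

Assumptions \ref{a1}--\ref{a3} are in force, and we fix an initial configuration $\mu\ne0$. Let $\Pi(\nu)$ be the law of the Poisson process with intensity $\nu$. For $0<\delta\le1/2$, define
\begin{equation}\label{cox}
G_t^\delta=\int_\delta^tR_v(1-P_+)\,dB_v,\qquad
\Lambda_t^\delta=\Big(T_t^*H+\sqrt{We^{\lambda t}}\,G_t^\delta\Big)^+,\qquad
\cP_t^\delta=\E\,\Pi(\Lambda_t^\delta).
\end{equation}
Thus $\cP_t^\delta$ is the law of a Cox process with intensity $\Lambda_t^\delta\pi$. The parameter $\delta$ mollifies the Gaussian field, which in general is only a distribution when $\delta=0$.

\begin{thrm}\label{t:main}
For every $r>0$ there is $C_r<\infty$ such that, for all $0<\delta\le1/2$,
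$$
\limsup_{t\to\infty}\big\|\cL(X_{t+r})-\cP_t^\delta Q_r\big\|\le C_r\delta .
$$
\end{thrm}

In other words, the population at time $t$ can be replaced by the Cox process, and the two systems can be coupled to be identical from time $t+r$ on, with probability as close to one as we wish. Whether $r=0$ is allowed is decided by the following condition.
\begin{description}
\item[(C2)] $(n-1)\kappa<n$ for every $n\in\cO$.
\end{description}
It holds for every offspring law if $\kappa\le1$, and it implies $\kappa<2$.

\begin{thrm}\label{t:dim}
{\rm (a)} If {\rm (C2)} holds, there is $C<\infty$ such that, for all $0<\delta\le1/2$,
$$
\limsup_{t\to\infty}\big\|\cL(X_t)-\cP_t^\delta\big\|\le C\delta^{1-\kappa/2}.
$$
{\rm (b)} If {\rm (C1)} holds and {\rm (C2)} fails, then $\inf_\delta\liminf_{t\to\infty}\|\cL(X_t)-\cP_t^\delta\|>0$. If moreover $(n-1)\kappa>n$ for some $n\in\cO$, the distance tends to $2\P_\mu(W>0)$.
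\end{thrm}

Let $\widetilde X_t$ consist of $|X_t|$ points drawn independently from $\pi$. We say that $X$ is \emph{contiguous to an independent sample} if, for all $t_j\to\infty$ and measurable $\Gamma_j\subset\mathcal N$,
$$
\P_\mu(\widetilde X_{t_j}\in\Gamma_j)\to0\quad\Longrightarrow\quad\P_\mu(X_{t_j}\in\Gamma_j)\to0 .
$$
The relevant spectral condition is the following.
\begin{description}
\item[(C3)] Every eigenvalue other than $\lambda$ has real part less than $\lambda/2$.
\end{description}

\begin{thrm}\label{t:cont}
{\rm (a)} Under {\rm (C2)} and {\rm (C3)}, $X$ is contiguous to an independent sample.

\noindent{\rm (b)} It is not if {\rm (C3)} fails.

\noindent{\rm (c)} Under {\rm (C1)}, it is not if $\kappa\ge2$, or if $(n-1)\kappa>n$ for some $n\in\cO$.
\end{thrm}

For diffusions, (C2) reads $n(d-2)<d$. The two theorems therefore give the following.

\begin{cor}
In Example \ref{e:man}, $\lim_{\delta\to0}\limsup_{t\to\infty}\|\cL(X_t)-\cP_t^\delta\|=0$ if and only if $d\le2$, or $d=3$ and $\cO=\{2\}$. If $\cO=\{2\}$, then $X$ is contiguous to an independent sample if and only if $d\le3$ and {\rm (C3)} holds.
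\end{cor}

\begin{remark}{\rm
For Brownian motion on a compact manifold with constant branching parameters, the covariance of $P_-G_t^\delta$ tends to $A(-\Delta-\lambda)^{-1}$ on the modes where $-\Delta>\lambda$, as $t\to\infty$ and $\delta\to0$. In low dimension the population is thus a Poisson sample from a smooth profile perturbed by a Gaussian free field. In the setting of Theorem \ref{t:cont}(a), any property that large independent samples have with probability tending to one passes to the surviving population. Examples are bounds on nearest neighbour distances, on Wasserstein distances and on suprema of empirical processes.}
\end{remark}

\begin{remark}{\rm
Our hypotheses are stronger than those of \cite{RSZ}. In particular, Assumption \ref{a1} excludes the Ornstein--Uhlenbeck process. The requirement $2\in\cO$ is an aperiodicity condition, and some such condition is needed: if $p_3\equiv1$ and there is no killing, the parity of $|X_t|$ never changes. Under (C1), Theorem \ref{t:cont} leaves one case undecided, namely (C3) with $(k-1)\kappa=k$ for $k=\max\cO\ge3$. For diffusions this is $d=k=3$.}
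\end{remark}

\section{Estimates on the moments and the law of $X$}

\subsection{Estimates on the moments of $X$}

\begin{lemma}\label{l:mom}
The martingale $H_t$ converges a.s.\ and in $L^2(\P_\mu)$. For $t\ge0$ and $b>0$,
\begin{align}
&\E_\mu\|H_t-P_+\mu\|_2^2\le C|\mu|,\qquad \E_\mu\|H-H_t\|_2^2\le C|\mu|e^{-2\gamma t},\label{m1}\\
&\E_\mu\|(1-P_+)T_1^*X_t\|_2\le C_\mu(1+t)^Ce^{\lambda t/2},\label{m2}\\
&\E_\mu\|e^{-\lambda(t+b)}T_b^*X_t-W\|_\infty\le C_{\mu,b}\,e^{-\gamma t}.\label{m3}
\end{align}
Almost surely on $\{W=0\}$, $X_t=0$ for large $t$, and hence $H=0$.
\end{lemma}

\pf Let $M$ be a bounded operator on $L^2$. Apply the second moment formula
$$
\E_{\delta_x}\langle f,X_t\rangle^2=T_t(f^2)(x)+\int_0^tT_v[A(T_{t-v}f)^2](x)\,dv
$$
(see \cite[Section 2.2]{RSZ}) to the coordinates of $x\mapsto MT_b^*\delta_x$ in an orthonormal basis. Adding the variances over the initial particles gives
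$$
\E_\mu\|MT_b^*X_t-MT_{b+t}^*\mu\|_2^2\le C_b|\mu|\Big(e^{\lambda t}\|M\|^2+\int_0^te^{\lambda v}\|MT^*_{t-v}\|^2dv\Big).
$$
By \eqref{spec}, the choice $b=1$, $M=T^*_{-t-1}P_+$ gives the first bound in \eqref{m1}, and so the convergence. The second follows from the first by the Markov property at time $t$, since $\|T^*_{-t}P_+\|^2\,\E_\mu|X_t|\le C|\mu|e^{-2\gamma t}$. The choice $M=1-P_+$ gives \eqref{m2}. For \eqref{m3}, take $Mh=h-\pi(\phi h)$ with $b/2$ in place of $b$. Then apply $T^*_{b/2}:L^2\to L^\infty$ and use \eqref{m1} to replace $W_t$ by $W$.

By \eqref{m1} and the Cauchy--Schwarz inequality, $\P_{\delta_x}(W>0)\ge c\phi(x)^2$. L\'evy's zero-one law then shows that, on $\{W=0\}$, for each $\varepsilon>0$ all particles lie in $\{\phi<\varepsilon\}$ at all large integer times. For small $\varepsilon$ we have $\sup_xT_1(x,\{\phi<\varepsilon\})\le C\pi(\phi<\varepsilon)\le1/2$. The mean number of lines of descent staying in this set therefore decays geometrically, and the process dies out. \qed

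\begin{lemma}\label{l:nondeg}
For $L\ge2$, the covariance of $\int_0^LR_{-v}P_+dB_v$ is at least $cI$ on the range of $P_+$. The covariance of $\int_0^LR_{-v}P_0dB_v$ is at least $cLI$ on the range of $P_0$.
\end{lemma}

\pf Let $\mathcal M$ be the range of $(P_++P_0)^*$. It is finite-dimensional and invariant under $T_v$, and consists of bounded functions. We claim that the form $f\mapsto\int_0^1\pi(A(T_{-v}f)^2)dv$ is positive definite on $\mathcal M$. If it vanishes at $f$, then $AT_vf=0$ a.e.\ for every real $v$, by analyticity. Since $\alpha^+\le A$, Duhamel's formula shows that $T_tf$ is unchanged when the potential $\alpha$ is replaced by $\alpha-\alpha^+\le0$. So $T_tf$ is bounded in $t\ge0$. All eigenvalues on $\mathcal M$ have positive real part, and hence $f=0$.

It follows that, for $f\in\mathcal M$,
$$
\int_0^L\pi\big(A(R^*_{-v}f)^2\big)dv\ge c\int_0^{L-1}\|R^*_{-v}f\|_2^2\,dv\ge c'\|f\|_2^2 .
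$$
This proves the first statement. On the range of $P_0^*$, the group $R_v^*$ is the product of a bounded group and $e^{vJ}$, with $J$ nilpotent. So $\|R^*_{-v}f\|_2\ge c\|e^{-vJ}f\|_2$. By scaling, a vector polynomial $g$ of bounded degree satisfies $\int_0^{L-1}\|g\|^2\ge cL\|g(0)\|^2$. This proves the second statement. \qed

\begin{lemma}\label{l:red}
Let $T'_t$ be the Feynman--Kac semigroup with potential $\alpha-\beta p_2$. Then $T_t'1\le Ce^{\lambda't}$ for some $\lambda'<\lambda$.
\end{lemma}

\pf Let $\lambda'$ and $\phi'>0$ be the principal eigenvalue and eigenfunction of $T'$. The bound follows as in \eqref{basic}. By Duhamel's formula and $2\in\cO$,
$$
(e^\lambda-e^{\lambda'})\pi(\phi')=\pi(T_1\phi'-T_1'\phi')=\int_0^1e^{\lambda v+\lambda'(1-v)}\pi(\beta p_2\phi')\,dv>0 .
$$
Hence $\lambda'<\lambda$. \qed

\subsection{The convolution algebra}

The finite signed measures on $\mathcal N$ form a commutative Banach algebra $\mathfrak A$ under convolution, which we write as a product. The product of two laws is the law of the superposition of independent configurations. The unit $1$ is the point mass at the empty configuration. The map $U\mapsto UQ_t$ is a contraction, and by the branching property it is an algebra homomorphism. For $U:E\to\mathfrak A$, the integrals $\langle U,\nu\rangle$ and $T_tU$ are defined setwise.

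Let $1+D(x)$ be the point mass at the configuration $\delta_x$, and put $V_t(x)=D(x)Q_t$. Thus $1+V_t(x)$ is the law of $X_t$ under $\P_{\delta_x}$. We have $\Pi(\nu)=\exp\langle D,\nu\rangle$, and we abbreviate $\Pi(N\pi)$ to $\Pi_N$. Define
$$
F(U)(x)=\beta(x)\sum_np_n(x)\big\{(1+U(x))^n-1-nU(x)\big\}.
$$
Decomposing at the first branching time and using Duhamel's formula gives
\begin{equation}\label{duh}
V_{t+a}=T_tV_a+\int_0^tT_{t-u}F(V_{u+a})\,du,\qquad t,a\ge0 .
\end{equation}
On taking Laplace functionals, this is the usual nonlinear equation for $X$. If $1+U$ is a probability measure, Taylor's formula with integral remainder gives
\begin{equation}\label{taylor}
(1+U)^n-\sum_{j<l}\binom njU^j=\binom nlU^l\,\Theta ,
\end{equation}
where $\Theta$ is a mixture of the laws $(1+\theta U)^{n-l}$, $0\le\theta\le1$. In particular $\Theta$ is a probability measure.

We say that a law $\Phi$ \emph{contains} a law $\Phi'$ if $\Phi=\Phi'\Phi''$ for some law $\Phi''$. In that case $\|\Phi U\|\le\|\Phi'U\|$ for all $U\in\mathfrak A$.

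Let $\iota$ be a finite measure on $[0,b]\times E$. Let particles immigrate at the points of a Poisson process with intensity $\iota$ and then evolve like $X$. The mean measure at time $v$ is
$$
y_v=\int_{[0,v]\times E}T_{v-v'}(x,\cdot)\,\iota(dv',dx),
$$
and we set $y_v=0$ for $v<0$. The law at time $b$ is $\Pi^\iota=\exp\int V_{b-v}(x)\,\iota(dv,dx)$. By \eqref{duh}, $\Pi^\iota=\Psi_0$, where
\begin{equation}\label{psi}
\Psi_\sigma=\exp\Big(\langle D,y_b\rangle+\int_\sigma^b\langle F(V_{b-v}),y_v\rangle\,dv\Big),\qquad\sigma\le b .
\end{equation}
For $\sigma\in[0,b]$, the same formula shows that $\Psi_\sigma$ is the law obtained when the immigration up to time $\sigma$ is replaced by Poisson immigration with intensity $y_\sigma$ at time $\sigma$. In particular, $\Psi_\sigma$ is a probability measure and $\Psi_b=\Pi(y_b)$.

The immigrants that are alive at time $b$ and have never branched form a Poisson process, independent of the rest of the population. Its intensity is at least $e^{-Kb}y_b$. Therefore
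\begin{equation}\label{contain}
\Psi_\sigma\ \text{contains}\ \Pi(e^{-Kb}y_b),\qquad
\Pi_NQ_r\ \text{contains}\ \Pi_{e^{-K}N}Q_{r'}\quad(0\le r'\le r\le1).
\end{equation}
The second statement follows from the first, applied over the time $r-r'$.

\begin{lemma}\label{l:poi}
Let $N>0$, let $\nu$ be a finite measure, and let $h_x$, $x\in E$, be uniformly bounded functions. Then
\begin{equation}\label{chaos}
\Big\|\Pi_N\int\langle D,h_x\rangle^j\,\nu(dx)\Big\|^2\le j!\,N^{-j}\iint\pi(h_xh_{x'})^j\,\nu(dx)\nu(dx').
\end{equation}
For bounded $h,h'\ge0$ we have $\|\Pi(h)-\Pi(h')\|\le2\|h-h'\|_1$ and
\begin{gather}
\|\Pi(h)-\Pi(h')\|\le N^{-1/2}\|h-h'\|_2\quad\text{if }h,h'\ge N,\label{lip}\\
\Pi(h)(\Gamma)^2\le\exp\big(\|h-N\|_2^2/N\big)\,\Pi_N(\Gamma)\quad\text{for measurable }\Gamma\subset\mathcal N.\label{chi}
\end{gather}
\end{lemma}

\pf For bounded $g$, the measure $\Pi_Ne^{\langle D,g\rangle}$ has density $e^{-\pi(g)}\prod_i(1+g(x_i)/N)$ with respect to $\Pi_N$, where the $x_i$ are the points of the configuration. The inner product in $L^2(\Pi_N)$ of the densities for $g$ and $g'$ is $\exp(\pi(gg')/N)$. This gives \eqref{chi}. Replace $g,g'$ by $\theta g,\theta'g'$ and compare coefficients. The densities of $\Pi_N\langle D,g\rangle^j$ and $\Pi_N\langle D,g'\rangle^j$ then have inner product $j!(\pi(gg')/N)^j$, which gives \eqref{chaos}. The two Lipschitz bounds follow by differentiating $\Pi(h+\theta(h'-h))$ in $\theta$. For \eqref{lip}, this law contains $\Pi_N$ and we use \eqref{chaos} with $j=1$. \qed

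\subsection{The effect of one additional particle}

For $U\in\mathfrak A$, define $\|U\|_{N,r}=\|(\Pi_NU)Q_r\|$. This seminorm is nonincreasing in $N$ and in $r$. It does not increase when $U$ is multiplied by a probability measure, and
\begin{equation}\label{mult}
\|UU'\|_{N+N',r}\le\|U\|_{N,r}\|U'\|_{N',r}.
\end{equation}

\begin{lemma}\label{l:smooth}
For $N>0$, $0<r\le1$ and $x\in E$, we have $\|D(x)\|_{N,r}\le C(Nr^\kappa)^{-1/2}$.
\end{lemma}

\pf Put $a(r,N)=\sup_x\|D(x)\|_{N,r}=\sup_x\|(\Pi_NQ_r)V_r(x)\|\le2$. For $0<w\le r$, \eqref{duh} gives
$$
V_r(x)=\langle D,q_w(x,\cdot)\rangle Q_{r-w}+\int_0^wT_{w-u}F(V_{r-w+u})(x)\,du .
$$
Multiply by $\Pi_NQ_r$ and use \eqref{contain}. By \eqref{chaos} and \eqref{basic}, the first term has norm at most $C(Nw^\kappa)^{-1/2}$. For the second, note that $F(V_{r'})=F(D)Q_{r'}$. By \eqref{taylor} with $l=2$ and \eqref{mult}, $\|F(D)\|_{M,r'}\le Ca(r',M/2)^2$. Hence
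\begin{equation}\label{rec}
a(r,N)\le C(Nw^\kappa)^{-1/2}+Cw\,a(r-w,cN)^2 .
\end{equation}
Let $g(z)=\sup\{a(r,N):r\le1,\ Nr^\kappa\ge z\}$. When $Nr^\kappa\ge1$, take $w=r(Nr^\kappa)^{-1/(\kappa+2)}$ in \eqref{rec} and use $a\le2$. This gives $g(z)\le Cz^{-1/(\kappa+2)}$. Taking instead $w=r/2$ gives
$$
g(z)\le Cz^{-1/2}+Cg(cz)^2 .
$$
So a bound $g(z)\le Cz^{-\theta}$ implies the same bound with exponent $\min(2\theta,1/2)$. After finitely many steps we reach the exponent $1/2$. \qed

\begin{cor}\label{c:smooth}
Fix $r\in(0,1]$ and $u_0<\infty$. Uniformly in $x\in E$, $0\le u\le u_0$ and $N>0$,
\begin{gather*}
\|T_uD(x)\|_{N,r}+\|V_u(x)\|_{N,r}\le CN^{-1/2},\qquad\|V_u(x)-T_uD(x)\|_{N,r}\le CN^{-1},\\
\big\|F(V_u)(x)-\tfrac12A(x)(T_uD(x))^2\big\|_{N,r}\le CN^{-1-\eta/2}.
\end{gather*}
\end{cor}

\pf We may assume $N\ge1$. We have $V_u(x)=\E_{\delta_x}[\prod_{y\in X_u}(1+D(y))-1]$. Telescoping the product and using Lemma \ref{l:smooth} gives the first bound. By \eqref{taylor} and \eqref{mult}, $\|F(V_u)\|_{N,r}\le C/N$, so \eqref{duh} gives the second. By \eqref{taylor} with $l=2$ and $l=3$,
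$$
\|F(V_u)-\tfrac12AV_u^2\|_{N,r}\le C\sum_np_n\min\big(n^2N^{-1},n^3N^{-3/2}\big)\le CN^{-1-\eta/2}.
$$
Finally, $\|V_u^2-(T_uD)^2\|_{N,r}\le CN^{-3/2}$ by the first two bounds and \eqref{mult}. \qed

\section{Proofs of Main Results}

\subsection{Replacing branching by Gaussian noise}

In this subsection $r\in(0,1]$ is fixed.

\begin{lemma}\label{l:step}
Let $1\le b\le b_0$, $0<\delta\le1/2$ and $N\ge1$. Let $\iota$ be an immigration measure on $[0,b]\times E$ with $y_b\ge N\pi$. Let $\nu_v$, $-1\le v\le b$, be a measurable family of finite measures with $\int\|\nu_v\|dv<\infty$ and $\nu_v=0$ for $v>b-\delta$. Let $\zeta$ be the centred Gaussian element of $L^2$ with
$$
\E\,\pi(f\zeta)^2=\int_{-1}^b\langle A(T_{b-v}f)^2,\nu_v\rangle\,dv .
$$
Then $\E\|\zeta\|_\infty^2\le C\delta^{-2\kappa}\int\|\nu_v\|dv$, and
$$
\big\|\big(\Pi^\iota-\E\,\Pi((y_b+\zeta)^+)\big)Q_r\big\|\le C\int_{-1}^b\Big(\frac{\|y_v-\nu_v\|}N+\frac{\|y_v\|}{N^{1+\eta/2}}+\frac{\|\nu_v\|}{N^2\delta^{2\kappa}}\Big)dv,
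$$
where $C$ depends on $r$ and $b_0$.
\end{lemma}

\pf Let $\mathcal W$ be a white noise with intensity $A(x)\nu_v(dx)dv$, and put
$$
\zeta_\sigma=\int_{-1}^\sigma\!\int_Eq_{b-v}(x,\cdot)\,\mathcal W(dv,dx).
$$
We may take $\zeta=\zeta_b$. The process $\zeta_\sigma$ is the image under $T^*_{\delta/2}$ of a continuous $L^2$-valued martingale. So it is continuous in $L^\infty$, and \eqref{basic} and Doob's inequality give
$$
\E\sup_\sigma\|\zeta_\sigma\|_\infty^2\le C\delta^{-2\kappa}\int\|\nu_v\|dv .
$$
Put $N'=e^{-Kb}N/2$ and $\tau=b\wedge\inf\{\sigma:\|\zeta_\sigma\|_\infty\ge N'\}$. With $\Psi_\sigma$ as in \eqref{psi}, define
$$
\Theta_\sigma=\Psi_\sigma\exp\langle D,\zeta_\sigma\rangle .
$$
By \eqref{contain}, $\Psi_\sigma$ contains $\Pi_{2N'}$. Hence, for $\sigma\le\tau$, $\Theta_\sigma$ is a probability measure containing $\Pi_{N'}$.

The path $\Psi_\sigma$ is absolutely continuous, and $h\mapsto\exp\langle D,h\rangle$ is an entire function on $L^2$. We can therefore evaluate $\Theta_\sigma$ on a measurable set and apply It\^o's formula in Hilbert space \cite{DZ}. The stopped local martingale is bounded. Since $\langle D,q_u(x,\cdot)\rangle=T_uD(x)$, we obtain
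$$
\E\,\Theta_\tau-\Pi^\iota=\E\int_{-1}^\tau\Theta_v\Big(\tfrac12\langle A(T_{b-v}D)^2,\nu_v\rangle-\langle F(V_{b-v}),y_v\rangle\Big)dv .
$$
Apply $Q_r$. The norm of the integrand is then at most the seminorm $\|\cdot\|_{N',r}$ of the bracket. By Corollary \ref{c:smooth} and \eqref{mult}, this is at most
$$
CN^{-1}\|y_v-\nu_v\|+CN^{-1-\eta/2}\|y_v\| .
$$
Finally, $\Theta_\tau=\Pi((y_b+\zeta)^+)$ on $\{\tau=b\}$. The event $\{\tau<b\}$ contributes at most $2\P(\tau<b)$, which is bounded by the third term in the statement. \qed

\begin{lemma}\label{l:long}
Let $u\ge1$, $N\ge2$, $0<\delta'\le\delta\le1/2$, and $\|h/N-1\|_\infty\le\varepsilon\le1/2$. Put
$$
Z=T_u^*h+\sqrt N\int_0^{u-\delta}e^{\lambda v/2}T^*_{u-v}\,dB_v .
$$
Then
$$
\big\|\big(\Pi(h)Q_u-\E\,\Pi(Z^+)\big)Q_r\big\|\le C_r\delta+C_ru\big(\varepsilon+\delta'+N^{-\eta/2}(\delta')^{-2\kappa}\big).
$$
\end{lemma}

\pf Let $n=\lfloor u\rfloor$, $b=u/n\in[1,2)$ and $N_j=Ne^{\lambda jb}$. Put $\delta_0=0$, $\delta_n=\delta$, and $\delta_j=\delta'$ for $0<j<n$. Define
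$$
Z_j=T^*_{jb}h+\sqrt N\int_0^{jb-\delta_j}e^{\lambda v/2}T^*_{jb-v}\,dB_v,
$$
so that $Z_0=h$ and $Z_n=Z$. By \eqref{basic} and \eqref{noise},
$$
\E\|Z_j/N_j-1\|_\infty\le\varepsilon':=\varepsilon+CN^{-1/2}(\delta')^{-\kappa}.
$$
Condition on $Z_j$, and suppose that $\|Z_j/N_j-1\|_\infty\le1/2$. This fails with probability at most $2\varepsilon'$. Apply Lemma \ref{l:step} with $N_j/2$ in place of $N$, with immigration $Z_j$ at time $0$, and with
$$
\nu_v=N_je^{\lambda v}\,1_{\{-\delta_j\le v\le b-\delta_{j+1}\}}\,\pi .
$$
The increment $Z_{j+1}-T_b^*Z_j$ is independent of $Z_j$ and has the law of the corresponding $\zeta$. Moreover
$$
\int\|y_v-\nu_v\|\,dv\le CN_j\big(\delta_j+\delta_{j+1}+\|Z_j/N_j-1\|_\infty\big).
$$
Averaging over $Z_j$ gives
$$
\big\|\big(\E\,\Pi(Z_j^+)Q_b-\E\,\Pi(Z_{j+1}^+)\big)Q_r\big\|\le C_r\big(\delta_j+\delta_{j+1}+\varepsilon'+N^{-\eta/2}(\delta')^{-2\kappa}\big).
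$$
Apply the contraction $Q_{u-(j+1)b}$ and sum over $j$. \qed

The next lemma provides the Poisson initial condition that Lemma \ref{l:long} requires.

\begin{lemma}\label{l:pois}
For every $\varepsilon>0$ there is $L\ge1$ with the following property. For $s>L+1$, put $w=W_{s-L-1}$. On an extension of the probability space there is a random $Y\in L^\infty$, with $Y\ge0$ and $Y=0$ on $\{w=0\}$, such that as $s\to\infty$,
\begin{gather}
\limsup\big\|\cL(X_{s+r})-\E\,\Pi(Y)Q_r\big\|\le\varepsilon,\label{p1}\\
\|e^{-\lambda s}Y-w\|_\infty=O_\P(e^{-\gamma s}),\qquad\|(1-P_+)Y\|_2=O_\P(s^Ce^{\lambda s/2}).\label{p2}
\end{gather}
\end{lemma}

\pf Put $b=L+1$ and $s_0=s-b$. Colour all particles red at time $s_0$. When a red particle has exactly two children during $[s_0,s-1]$, regard one as the continuation of its parent and colour the other blue. All other children inherit the colour of their parent. The red population $X'$ is then a branching Markov process with mean semigroup $T'$.

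Let $\mathcal G$ be generated by the history of $X$ up to time $s_0$ and by that of $X'$ up to time $s-1$, with the times of binary branching left unrecorded. Given $\mathcal G$, the blue children of red particles form a Poisson process. With time measured from $s_0$, its intensity is
$$
\iota(dv,dx)=1_{\{v\le L\}}\,\beta(x)p_2(x)\,X'_{s_0+v}(dx)\,dv .
$$
Write $\chi=X'_{s-1}$. Then
\begin{equation}\label{cond}
\cL(X_s\mid\mathcal G)=\Pi^\iota\prod_{x\in\chi}(1+V_1(x)),\qquad
\bar Y:=y_b+T_1^*\chi=\E_\mu[T_1^*X_{s-1}\mid\mathcal G].
\end{equation}
Given $\mathcal G$, let $\zeta$ be as in Lemma \ref{l:step}, with $\delta=1/s$ and $\nu_v=y_v1_{\{v\le b-\delta\}}$. Define $Y=(\bar Y+\zeta)^+$.

Since $\E\|y_v\|\le\E_\mu|X_{s_0+v}|\le C_\mu e^{\lambda s}$, we have $\|\zeta\|_\infty=O_\P(s^\kappa e^{\lambda s/2})$. By Lemma \ref{l:mom} and Jensen's inequality, $\bar Y$ satisfies both bounds in \eqref{p2}. Now $w\to W$ almost surely, and $w=0$ eventually on $\{W=0\}$. So $1/w$ is tight on $\{w>0\}$. Thus $Y=\bar Y+\zeta$ with probability tending to one, and \eqref{p2} follows. On $\{w=0\}$ we have $X_{s_0}=0$, and all the objects above vanish.

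Put $N=we^{\lambda s}/2$ and fix a small $\theta>0$. By Lemma \ref{l:red}, $\E|\chi|\le C_\mu e^{\lambda s}e^{-(\lambda-\lambda')L}$. We can therefore choose $L$ so that
$$
\limsup_{s\to\infty}\P(w>0,\ |\chi|>\theta N)\le\theta .
$$
Consider the event $\{w>0,\ |\chi|\le\theta N\}$. There $T_1^*\chi\le C\theta N$. If $\theta$ is small, then $y_b\ge N\ge1$ and $y_b+\zeta\ge N/2$ on this event, except with probability $o(1)$. The right side in Lemma \ref{l:step} tends to zero in probability on $\{w>0\}$. Hence, after $Q_r$ is applied, we may replace $\Pi^\iota$ in \eqref{cond} by $\E[\Pi((y_b+\zeta)^+)\mid\mathcal G]$, at a mean cost $o(1)$.

It remains to treat the red factors. With $U=T_1D(x)$, each $e^{\theta'U}$, $\theta'\ge0$, is a Poisson law. Taylor's formula and Corollary \ref{c:smooth} give
$$
\|1+V_1(x)-e^U\|_{N/2,r}\le\|V_1(x)-U\|_{N/2,r}+\tfrac12\|U\|_{N/4,r}^2\le C_r/N,
$$
where $C_r$ does not depend on $L$. Since $\Pi(y_b+\zeta)$ contains $\Pi_{N/2}$, we can replace the factors $1+V_1(x)$ by $\Pi(T_1^*\delta_x)$ one at a time. The total cost is at most $C_r|\chi|/N\le C_r\theta$, and the result is $\Pi(y_b+\zeta+T_1^*\chi)=\Pi(Y)$. The upper limit in \eqref{p1} is thus at most $(2+C_r)\theta$, which is less than $\varepsilon$ for small $\theta$. \qed

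\subsection{Proof of the main theorem}

\noindent\textbf{Proof of Theorem \ref{t:main}:} Since $Q$ is a contraction, we may assume $r\le1$, and $C_r$ can be taken nonincreasing in $r$. Fix $\delta$ and $\varepsilon>0$, and put
$$
s=(\log t)^2 .
$$
Then $e^{-cs}$ decays faster than every power of $t$, while $s^C=o(\sqrt t)$. Take $(w,Y)$ from Lemma \ref{l:pois}, independent of $B$.

\medskip
\emph{Step 1: a conditionally Gaussian intensity.} Define
$$
Z(u,\delta)=T^*_{u-s}Y+\sqrt w\int_s^{u-\delta}e^{\lambda v/2}T^*_{u-v}\,dB_v,\qquad Z=Z(t,\delta),\qquad Z^\circ=Z(t^2,t^{-3}).
$$
On $\{w>0\}$, apply Lemma \ref{l:long} conditionally on $(w,Y)$, with $h=Y$, $N=we^{\lambda s}$ and $\delta'=t^{-3}$. By \eqref{p2}, the second error term in that lemma tends to zero in probability, for time horizons up to $t^2$. Together with \eqref{p1}, this gives
\begin{align}
\limsup_{t\to\infty}\big\|\cL(X_{t+r})-\E\,\Pi(Z^+)Q_r\big\|&\le\varepsilon+C_r\delta,\label{s1}\\
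\limsup_{t\to\infty}\big\|\cL(X_{t^2+r})-\E\,\Pi((Z^\circ)^+)Q_r\big\|&\le\varepsilon.\label{s2}
\end{align}
By \eqref{basic}, \eqref{noise} and \eqref{p2}, both $e^{-\lambda t}Z$ and $e^{-\lambda t^2}Z^\circ$ equal $w+o_\P(1)$ in $L^\infty$.

\medskip
\emph{Step 2: the law of $H$.} Put
$$
\widehat H=T^*_{-s}P_+Y+\sqrt w\int_s^\infty R_{-v}P_+\,dB_v .
$$
Let $u=t^2$, and let $\widehat X$ have law $\Pi((Z^\circ)^+)Q_r$ given $(w,Y,B)$. By \eqref{spec}, $T^*_{-u}P_+Z^\circ-\widehat H=O_\P(e^{-\gamma u})$. With probability tending to one, $Z^\circ\ge0$. In that case $T^*_{-r}P_+\widehat X$ has conditional mean $P_+Z^\circ$. By \eqref{m1} and the variance formula for Poisson sums, its conditional variance is at most $C\|Z^\circ\|_1=O_\P(e^{\lambda u})$. Hence
$$
T^*_{-u-r}P_+\widehat X-\widehat H=O_\P(e^{-\gamma u}).
$$
By \eqref{m1}, we also have $T^*_{-u-r}P_+X_{u+r}-H=O_\P(e^{-\gamma u})$. A maximal coupling of $X_{u+r}$ and $\widehat X$, together with \eqref{s2}, therefore yields a coupling of $H$ and $\widehat H$ with
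$$
\limsup_{t\to\infty}\P\big(\|H-\widehat H\|_2>e^{-\gamma t^2/2}\big)\le\varepsilon .
$$
For $h$ in the range of $P_+$, define
$$
\cK_t(h)=\E\,\Pi\Big(\big(T_t^*h+\sqrt{\pi(\phi h)^+e^{\lambda t}}\,G_t^\delta\big)^+\Big),
$$
so that $\cP_t^\delta=\E\,\cK_t(H)$. By \eqref{spec} and \eqref{noise}, $\E\|G_t^\delta\|_\infty\le C_\delta t^C$. The $L^1$ bound in Lemma \ref{l:poi} then gives
$$
\|\cK_t(h)-\cK_t(h')\|\le C_\delta e^{\lambda t}\|h-h'\|_2^{1/2}\quad\text{for }\|h-h'\|_2\le1 .
$$
Consequently
\begin{equation}\label{s3}
\limsup_{t\to\infty}\big\|\cP_t^\delta-\E\,\cK_t(\widehat H)\big\|\le2\varepsilon .
\end{equation}

\medskip
\emph{Step 3: separating the large modes.} We show that
\begin{equation}\label{s4}
\big\|\E\,\Pi(Z^+)-\E\,\cK_t(\widehat H)\big\|\to0 .
\end{equation}
On $\{w=0\}$ both configurations are empty, so we work on $\{w>0\}$. Realize $\widehat H$ with an independent copy $B'$ of $B$, and realize $G_t^\delta$ as $\int_0^{t-\delta}R_{t-v}(1-P_+)dB_v$. Then $\E\,\cK_t(\widehat H)=\E\,\Pi((Z')^+)$, where
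$$
Z'=T_t^*\widehat H+\sqrt{\pi(\phi\widehat H)^+e^{\lambda t}}\,G_t^\delta .
$$
By \eqref{p2}, $\pi(\phi\widehat H)=w+O_\P(e^{-\gamma s})$, and $e^{-\lambda t}Z'=w+o_\P(1)$ in $L^\infty$. In view of \eqref{lip}, it is enough to couple $Z$ and $Z'$ so that $\|Z-Z'\|_2=o_\P(e^{\lambda t/2})$.

Put $y=(we^{\lambda s})^{-1/2}Y$. By \eqref{p2}, $\|(1-P_+)y\|_2=O_\P(s^C)$. Define
\begin{align*}
\Xi&=\int_s^{t/2}R_{s-v}(P_+dB_v+P_0dB_v),&
J&=P_0y+\int_{t/2}^{t-\delta}R_{s-v}P_+dB_v,\\
\Xi'&=\int_s^{t/2}R_{s-v}(P_+dB'_v+P_0dB_v),&
J'&=\int_0^sR_{s-v}P_0dB_v+\int_{t/2}^\infty R_{s-v}P_+dB'_v,
\end{align*}
and $\Upsilon=\int_{t/2}^{t-\delta}R_{t-v}(1-P_+)dB_v$. Then, in $L^2$,
\begin{align*}
(we^{\lambda t})^{-1/2}Z&=R_{t-s}(P_+y+\Xi+J)+\Upsilon+o_\P(1),\\
(we^{\lambda t})^{-1/2}Z'&=R_{t-s}(P_+y+\Xi'+J')+\Upsilon+o_\P(1).
\end{align*}
The errors come from three sources: the term $R_{t-s}P_-y$, the $P_-$ part of the noise before time $t/2$, and the replacement of $\pi(\phi\widehat H)^+$ by $w$. The first two are exponentially small in $t$ by \eqref{spec}. The third is $O_\P(e^{-\gamma s}t^C)$.

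The pair $(\Xi,\Xi')$ is independent of $(w,Y,J,J',\Upsilon)$. With respect to the ranges of $P_+$ and $P_0$, the covariance of $\Xi'$ is block diagonal. By Lemma \ref{l:nondeg}, its blocks are at least $cI$ and $ctI$. The covariance of $\Xi$ has the same diagonal blocks, and its off-diagonal blocks have norm at most
$$
C\int_0^\infty e^{-\gamma v}(1+v)^Cdv<\infty .
$$
The $P_+$ parts of $J$ and $J'$ are $o_\P(1)$. Their $P_0$ parts are $O_\P(s^C)=o_\P(\sqrt t)$. Apply the linear map that makes $\Xi'$ standard normal. Then the covariance of $\Xi$ tends to the identity, and $J,J'$ tend to zero in probability. The dimension is fixed, so the conditional laws of $\Xi+J$ and $\Xi'+J'$, given $(w,Y,J,J',\Upsilon)$, are at total variation distance $o_\P(1)$. Coupling them maximally proves \eqref{s4}.

By \eqref{s1}, \eqref{s3} and \eqref{s4}, the upper limit in the theorem is at most $C_r\delta+3\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows. \qed

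\subsection{The critical dimension}

\begin{lemma}\label{l:last}
Assume {\rm (C2)}. There is $C<\infty$ such that, for $0<r\le1$,
$$
\limsup_{N\to\infty}\ \sup_{N\le h\le2N}\big\|\Pi(h)Q_r-\Pi(T_r^*h)\big\|\le Cr^{1-\kappa/2}.
$$
\end{lemma}

\pf Use \eqref{psi} with $b=r$ and immigration $h$ at time $0$. Then $N\le y_\sigma\le CN$, and $\Psi_{r-v}=\Pi(y_{r-v})Q_v$ contains $\Pi_NQ_v$. Differentiating $\Psi$ shows that the distance is at most
\begin{equation}\label{int}
\int_0^r\big\|(\Pi_NQ_v)\langle F(V_v),y_{r-v}\rangle\big\|\,dv .
\end{equation}
If $\cO$ is finite, let $k=\max\cO$. Otherwise $\kappa\le1$, and we let $k$ be a large integer. In both cases $(j-1)\kappa<j$ for $2\le j\le k$. Write
$$
F(V_v)=\sum_{j=2}^kA_jV_v^j+F_k,\qquad A_2=\frac A2,\qquad A_j=\beta\sum_{n\le k}\binom njp_n\quad(j\ge3),
$$
where $F_k=\beta\sum_{n>k}p_n\{(1+V_v)^n-1-nV_v-\binom n2V_v^2\}$. Put $a_v=1\wedge(Nv^\kappa)^{-1/2}$.

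If $\cO$ is finite, $F_k=0$ a.e. Otherwise, by \eqref{taylor}, \eqref{mult} and Lemma \ref{l:smooth},
$$
\|(\Pi_NQ_v)F_k\|\le C\sum_{n>k}p_n\min\big((na_v)^2,(na_v)^3\big)\le Ck^{-\eta/2}a_v^{2+\eta/2}.
$$
Since $\kappa\le1$, we have $N\int_0^1a_v^{2+\eta/2}dv\le C$. So $F_k$ contributes at most $Ck^{-\eta/2}$ to \eqref{int}.

Next we replace $V_v$ by $U_v=T_{v/2}V_{v/2}$. By \eqref{duh}, \eqref{contain} and Lemma \ref{l:smooth}, for $j\le k$,
$$
\|(\Pi_{N/j}Q_v)V_v\|\le C_ka_v,\qquad\|(\Pi_{N/j}Q_v)(V_v-U_v)\|\le C_kva_v^2 .
$$
Hence $\|(\Pi_NQ_v)(V_v^j-U_v^j)\|\le C_kva_v^3$. For $\theta\in(0,1]$ we have
$$
Nva_v^3\le N^{-\theta/2}v^{1-\kappa(2+\theta)/2}.
$$
Since $\kappa<2$, the right side is integrable for small $\theta$. The replacement therefore changes \eqref{int} by $o(1)$.

Finally, $U_v(x)=\langle D,q_{v/2}(x,\cdot)\rangle Q_{v/2}$. The function $g(x,x')=\pi(q_{v/2}(x,\cdot)q_{v/2}(x',\cdot))$ is at most $Cv^{-\kappa}$, and $\iint g\,d\pi d\pi=e^{\lambda v}$. Thus $\iint g^j\,d\pi d\pi\le C_jv^{-(j-1)\kappa}$. By \eqref{contain}, \eqref{chaos} and the trivial bound,
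$$
\big\|(\Pi_NQ_v)\langle A_jU_v^j,y_{r-v}\rangle\big\|\le C_{j,k}\,N\min\big(1,\,N^{-j/2}v^{-(j-1)\kappa/2}\big).
$$
For $j=2$ the constant does not depend on $k$, and the integral over $(0,r)$ is at most $Cr^{1-\kappa/2}$. For $j\ge3$, choose $\theta\in(2/j,1]$ with $(j-1)\kappa\theta<2$. This is possible because $(j-1)\kappa<j$. The inequality $\min(1,z)\le z^\theta$ then bounds the integral by $C_kN^{1-j\theta/2}=o(1)$.

Let $N\to\infty$, and then $k\to\infty$ if $\cO$ is infinite. \qed

\noindent\textbf{Proof of Theorem \ref{t:dim}:} (a) Let $\delta/2<r<\delta$. By Theorem \ref{t:main},
$$
\limsup_{t\to\infty}\|\cL(X_t)-\cP_{t-r}^{\delta-r}Q_r\|\le C_{\delta/2}(\delta-r).
$$
On $\{W=0\}$ the intensities in \eqref{cox} vanish. On $\{W>0\}$, by \eqref{spec} and \eqref{noise},
\begin{equation}\label{flat}
\|e^{-\lambda t}\Lambda_t^\delta-W\|_\infty\to0\quad\text{in probability, for each fixed }\delta .
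\end{equation}
So the positive part in \eqref{cox} is inactive with probability tending to one. Lemma \ref{l:last}, applied conditionally on the intensity, allows us to replace $\cP_{t-r}^{\delta-r}Q_r$ by $\E\,\Pi(T_r^*\Lambda_{t-r}^{\delta-r})$ at a cost $Cr^{1-\kappa/2}+o(1)$. Without the positive parts, $T_r^*\Lambda_{t-r}^{\delta-r}$ and $\Lambda_t^\delta$ have the same law. Letting $r\uparrow\delta$ proves (a).

(b) Take $n\in\cO$ with $(n-1)\kappa\ge n$. Fix $\theta>0$ and put $v=\theta e^{-\lambda t}$. Let $\Gamma_t$ be the set of configurations having $n$ points within distance $2v^{\kappa/d}$ of each other.

Consider a particle at $x$ at time $t-1$. It produces such points if the following happens: it first branches at a time $t-u$ with $u<v$; it has $n$ children; and these do not branch, and are within $u^{\kappa/d}$ of their birthplace at time $t$. By (C1), this has probability at least $c\int_0^vT_{1-u}(\beta p_n)(x)\,du$. For $v\le1/2$, the sum of these probabilities over the particles of $X_{t-1}$ is at least
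$$
c\int_0^v\pi\big(\beta p_n\,T^*_{1-u}X_{t-1}\big)du\ge c\,v\,\pi(\beta p_n)\,{\rm ess\,inf}\,T^*_{1/2}X_{t-1}.
$$
By independence and \eqref{m3},
\begin{equation}\label{low}
\liminf_{t\to\infty}\P_\mu(X_t\in\Gamma_t)\ge\E_\mu\big(1-e^{-c\theta W}\big).
\end{equation}
Under a Poisson law with intensity at most $N$, the expected number of such $n$-tuples is at most $CN^nv^{(n-1)\kappa}$. Hence, by \eqref{flat},
\begin{equation}\label{up}
\cP_t^\delta(\Gamma_t)\le\E_\mu\Big[1\wedge CW^n\theta^{(n-1)\kappa}e^{-((n-1)\kappa-n)\lambda t}\Big]+o(1),
\end{equation}
where $C$ does not depend on $\delta$.

If $(n-1)\kappa=n$, the expectation in \eqref{up} is $o(\theta)$ as $\theta\to0$, by dominated convergence. The right side of \eqref{low} is asymptotic to $c\theta\,\E_\mu W$. A small $\theta$ thus gives a positive lower bound, uniformly in $\delta$.

If $(n-1)\kappa>n$, then \eqref{up} tends to zero. Letting $\theta\to\infty$ in \eqref{low} shows that the lower limit of the distance is at least $2\P_\mu(W>0)$. This is also an upper bound, because both laws give mass at least $\P_\mu(W=0)-o(1)$ to the empty configuration. \qed

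\subsection{Contiguity}

\noindent\textbf{Proof of Theorem \ref{t:cont}:} (a) Let $\pi_n$ be the law of the configuration formed by $n$ independent points with law $\pi$. Suppose that $\P_\mu(\widetilde X_{t_j}\in\Gamma_j)\le\varepsilon_j^2$, where $0<\varepsilon_j\to0$. Let $S_j=\{n:\pi_n(\Gamma_j)>\varepsilon_j\}$. By Markov's inequality, $\P_\mu(|X_{t_j}|\in S_j)\le\varepsilon_j$. Remove from $\Gamma_j$ the configurations whose size is in $S_j$, and call the result $\Gamma_j'$. Then $\Pi_N(\Gamma_j')\le\varepsilon_j$ for every $N\ge0$.

Under (C3), $H$ is the constant function $W$, and $\sup_t\E\|G_t^\delta\|_2^2<\infty$. With $N=We^{\lambda t}$ we have $\|\Lambda_t^\delta-N\|_2^2\le N\|G_t^\delta\|_2^2$. By \eqref{chi},
$$
\cP_{t_j}^\delta(\Gamma_j')\le\E\Big[1\wedge\varepsilon_j^{1/2}\exp\big(\tfrac12\|G_{t_j}^\delta\|_2^2\big)\Big]\to0 .
$$
Theorem \ref{t:dim}(a) now gives $\limsup_j\P_\mu(X_{t_j}\in\Gamma_j)\le C\delta^{1-\kappa/2}$. Let $\delta\to0$.

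(b) Let $g$ be an eigenfunction of $T$ whose eigenvalue $z\ne\lambda$ has $\Re z\ge\lambda/2$. It is bounded and $\pi(g)=0$. So $e^{-\lambda t/2}\langle g,\widetilde X_t\rangle$ is tight, and contiguity would make $e^{-\lambda t/2}\langle g,X_t\rangle$ tight as well.

If $\Re z=\lambda/2$, we may assume $\Re g\ne0$. By the main theorem of \cite{RSZ}, $(t\langle\phi,X_t\rangle)^{-1/2}\langle\Re g,X_t\rangle$ has a nondegenerate normal limit on survival. This contradicts tightness.

If $\Re z>\lambda/2$, then $e^{-zt}\langle g,X_t\rangle$ is an $L^2$-bounded martingale, by Lemma \ref{l:mom}. Tightness would force its limit to vanish, and hence $\langle g,X_1\rangle=0$ a.s. With positive probability no particle branches or dies before time $1$, and on this event the positions have a strictly positive joint density. So $g$ would be a.e.\ constant, and therefore zero. This is a contradiction.

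(c) Suppose first that $(n-1)\kappa>n$ for some $n\in\cO$. The bound \eqref{up} holds also for $\cL(\widetilde X_t)$, by the same count of $n$-tuples. Together with \eqref{low}, it contradicts contiguity.

Suppose now that $\kappa\ge2$. By (b) we may assume (C3). Let $(f_i)$ be an orthonormal basis of $L^2_0=\{f\in L^2:\pi(f)=0\}$ consisting of bounded functions. On survival, the sequence $(|X_t|^{-1/2}\langle f_i,\widetilde X_t\rangle)_i$ converges in law to a standard Gaussian sequence. By the main theorem of \cite{RSZ}, the corresponding sequence for $X_t$ converges to a centred Gaussian sequence with covariance $I+\Sigma$. Here $\Sigma$ is the bounded operator on $L_0^2$ with
$$
\pi(f\Sigma f)=\int_0^\infty e^{-\lambda v}\pi\big(A(T_vf)^2\big)dv .
$$
Contiguity would make the second limit law absolutely continuous with respect to the first. By the Feldman--H\'ajek theorem \cite{DZ}, $\Sigma$ would then be Hilbert--Schmidt. The same would hold for $\Sigma_1=\int_0^1R_vAR_v^*\,dv$, since its compression to $L_0^2$ lies between $0$ and $\Sigma$ and differs from $\Sigma_1$ by an operator of finite rank. However,
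$$
\|\Sigma_1\|_{\rm HS}^2\ge c\int_0^1\!\!\int_0^1\!\!\iint A(x)A(x')\,\pi\big(q_u(x,\cdot)q_v(x',\cdot)\big)^2\,\pi(dx)\pi(dx')\,du\,dv .
$$
Let $v\le u\le2v\le1$ and $\ell=v^{\kappa/d}/2$. By (C1), $\pi(q_u(x,\cdot)q_v(x',\cdot))\ge cv^{-\kappa}$ when ${\rm dist}(x,x')\le\ell$. Also by (C1), $E$ can be partitioned into at most $Cv^{-\kappa}$ sets of diameter at most $\ell$. The Cauchy--Schwarz inequality then gives
$$
\iint_{{\rm dist}(x,x')\le\ell}A(x)A(x')\,\pi(dx)\pi(dx')\ge c\,\pi(A)^2v^\kappa .
$$
Therefore $\|\Sigma_1\|_{\rm HS}^2\ge c\int_0^{1/2}v^{1-\kappa}dv=\infty$, which is a contradiction. \qed

\end{document}
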